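\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\F{\mathbb{F}}
\newcommand\LL{\mathbb{L}}
\newcommand\OO{\mathcal{O}}
\newcommand\NN{\mathcal{N}}
\newcommand\M{\mathscr{M}}
\newcommand\p{\mathfrak{p}}
\newcommand\q{\mathfrak{q}}
\newcommand\ia{\mathfrak{a}}
\newcommand\ib{\mathfrak{b}}
\newcommand\eps{\varepsilon}
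\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ac}{ac}

\begin{document}
\begin{abstract}
The unital algebras of finite dp-rank over an infinite field are classified. They may have zero divisors and nilpotents, and need not be commutative or associative. An $\aleph_0$-saturated algebra is dp-finite if and only if it has finite breadth over its centre, the centre is a finite product of henselian local rings with dp-finite residue fields, and finitely many associated valuation rings are dp-finite. The main step is a Noether normalization theorem, up to elementary equivalence, for a class of rings of finite breadth.
\end{abstract}

\title{Dp-Finite Algebras over Infinite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
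\maketitle

\section{Introduction}
An old aim of model theory is to describe algebraically the rings which satisfy a given tameness condition. Infinite $\omega$-stable fields are algebraically closed \cite{Mac}, stable commutative rings are finite products of local rings with nilpotent maximal ideal \cite{ChRe}, and there is a structure theory for rings definable in o-minimal expansions of real closed fields \cite{OPP}. Among structures of finite dp-rank (\emph{dp-finite} structures), fields and valued fields were classified by Johnson \cite{JohVI}, and division rings have finite dimension over their centre by Hempel-Palac\'in \cite{HePa}.

As for rings, d'Elb\'ee and Halevi \cite{dEH} showed that a dp-minimal domain is local and divided, and that it is a valuation ring when its residue field is infinite. Together with Johnson they then classified the dp-minimal domains \cite{dEHJ}. In higher rank, Johnson \cite{JohN} found two necessary conditions. A dp-finite commutative ring is a finite product of henselian local rings, and if its residue fields are infinite then it has finite \emph{breadth}. Here a module has breadth at most $n$ if among any $n+1$ of its elements one lies in the submodule generated by the others.

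These papers leave open which rings of finite breadth are dp-finite, and for rings with zero divisors they leave the problem open even in rank one, see \cite[Section 7]{dEHJ}. One difficulty is that the nilradical need not be nilpotent. Another is that the branches of the spectrum may be glued along non-reduced quotients. We solve the problem in every finite rank for all unital algebras over an infinite field, and in particular for all $\Q$-algebras.

\begin{theorem*}
Let $A$ be a unital algebra over an infinite field, not necessarily commutative or associative, with centre $Z$. Assume that $(A,+,\cdot)$ is $\aleph_0$-saturated. The following are equivalent.
\begin{enumerate}
\item $A$ is dp-finite.
\item The following three conditions hold:
\begin{enumerate}
\item $A$ has finite breadth as a $Z$-module;
\item $Z$ is a finite product of henselian local rings with dp-finite residue fields;
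\item for each minimal prime $\p$ of $Z$, the integral closure of $Z/\p$, which is a valuation ring by (a) and (b), has dp-finite value group and, in characteristic $p>0$, its fraction field has no finite extension of degree divisible by $p$.
\end{enumerate}
\item $A$ is elementarily equivalent to a finite product of algebras, each of finite breadth over a tree ring with dp-finite residue field.
\end{enumerate}
\end{theorem*}

Dp-finite fields and dp-finite ordered abelian groups are classified \cite{JohVI,HH}, so \textit{(2)} is an algebraic condition. A \emph{tree ring} (Definition \ref{D:tree}) is made by gluing finitely many henselian valuation rings, possibly twisted by higher derivations, along fields. The implication from \textit{(1)} to \textit{(2)} follows quickly from Johnson's work. The implication from \textit{(3)} to \textit{(1)} is proved in Section \ref{S:trees}. The main point is that \textit{(2)} implies \textit{(3)}, which is Theorem \ref{T:frame}. The proof is assembled in Section \ref{S:main}, where we also treat commutative rings of characteristic $p^n$. We do not treat finite residue fields or mixed characteristic, and we do not compute the exact dp-rank.

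Several ingredients come from earlier work. Twisted valuation rings generalize Johnson's diffeovalued fields, and Lemma \ref{L:lift} is proved by his method for lifting derivations \cite[Theorem A.20]{JohIV}. The first half of the proof of Proposition \ref{P:tree} is a version of an argument of Chernikov-Simon \cite{CS}, see also \cite{Tou}. Lemma \ref{L:div} takes the place of the dividedness theorem of \cite{dEH}.

\subsection{Notation and Preliminaries}
Rings are commutative with identity. The centre of an algebra is the ring of elements which commute and associate with all elements. Valuation rings are domains, possibly fields, and a \emph{chain ring} is a ring whose ideals are linearly ordered. We write $D^\sim$ for the integral closure of a domain $D$ in $\Frac(D)$, and $z(\OO)$ for the number of archimedean components isomorphic to $\Z$ in the value group of a valuation ring $\OO$. The breadth of an $R$-module $M$ is $\br_R(M)$, and $\br(R)=\br_R(R)$. A ring homomorphism $T\to R$ is \emph{narrow} if $\br_T(R)<\infty$.

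\begin{fact}[{\cite[Sections 2 and 4]{JohN}}]\label{F:breadth}
Breadth does not increase on submodules and quotients, is subadditive in short exact sequences and is additive on direct sums. A ring of finite breadth has finitely many minimal primes. Submodules of a definable module of finite breadth are externally definable. If $D$ is a domain of finite breadth then $\br_D(\Frac(D))=\br(D)$, and $D^\sim$ is a finite intersection of valuation rings, defined by a formula depending only on $\br(D)$.
\end{fact}

We use the following easy consequences freely. Narrow maps compose. Over a local ring, a module has breadth at most $n$ exactly when its finitely generated submodules are $n$-generated. Over a ring of finite breadth, a tensor product of two modules of finite breadth has finite breadth. In such a ring, an ideal generated by a definable set is definable, and an ideal generated by elements with $x^n=0$, for a fixed $n$, is nilpotent.

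\begin{fact}\label{F:dp}
\begin{enumerate}
\item Dp-finiteness is preserved by interpretations and by naming externally definable sets \cite[Chapter 4]{Sim}, \cite[Fact 3.1]{dEHJ}.
\item A dp-finite ring is a finite product of henselian local rings \cite[Theorem 1.3]{JohN}.
\item An infinite dp-finite field of characteristic $p$ has no finite extension of degree divisible by $p$ \cite{She,KSW}.
\item An ordered abelian group $\Gamma$ is dp-finite if and only if $\Gamma/\ell\Gamma$ is finite for almost all primes $\ell$ and, for each prime $\ell$, there is a bound on the length of chains of convex subgroups with no $\ell$-divisible successive quotient \cite{HH}.
\end{enumerate}
\end{fact}

Our constructions are carried out up to elementary equivalence. We work in a many-sorted structure in a countable language, in which all the rings, ideals, maps and parameters chosen so far are named. To \emph{change the model} is to replace this structure by an elementarily equivalent one. The named objects keep their first order properties, such as bounds on breadth or length.

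\section{General Results}
We start with three lemmas on breadth.

\begin{lemma}\label{L:narrow}
Let $T\to R$ be a homomorphism, with $T$ local and $R$ of finite breadth. Let $J$ be an ideal of $R$ contained in the image of the maximal ideal of $T$. If $T\to R/J$ is narrow then so is $T\to R$.
\end{lemma}
\begin{proof}
If $M\subseteq R$ is a finitely generated $T$-module then $M/JM$ embeds in $RM/JRM$, a quotient of $(R/J)^{\br(R)}$. By Nakayama's lemma, $M$ is generated by $\br(R)\br_T(R/J)$ elements.
\end{proof}

\begin{lemma}\label{L:mult}
If $D$ is a domain of finite breadth and $\p$ is a prime ideal then $\br(D)\geq\br(D_\p)\br(D/\p)$.
\end{lemma}
\begin{proof}
Some ideal $I$ of $D_\p$ needs exactly $n=\br(D_\p)$ generators. Then $I/\p I\cong\Frac(D/\p)^n$ is a subquotient of $\Frac(D)$.
\end{proof}

For a multiplicative set $S\subseteq R$ put $J_S=\bigcap_{s\in S}sR$.

\begin{lemma}\label{L:div}
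Let $R$ be a local ring of finite breadth and assume that $J=J_S\neq R$.
\begin{enumerate}
\item If $t\in R$ divides an element of $S$ modulo $J$, then $tJ=J$.
\item The $S$-torsion of $R/J$ is killed by a single element of $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $H$ be the $S$-torsion of $R$. We claim that for some $s_0\in S$ we have $H\cap s_0R\subseteq\Ann(s_0)+sR$ for all $s\in S$. Otherwise there are $s_1\mid s_2\mid\cdots$ in $S$ and $z_i\in s_iR\cap\Ann(s_{i+1})$ with $z_i\notin\Ann(s_i)+s_{i+1}R$. The last ideal contains $z_j$ for all $j\neq i$, contradicting finite breadth. The claim gives $s_0^2H\subseteq J$.

Let $x\in J$ and $s\in S$, and write $x=ss_0^2y$. For any $s'\in S$ we also have $x=ss_0^2s'y'$, so $y-s'y'\in H$ and $s_0^2y\in s'R$. Thus $s_0^2y\in J$, and $sJ=J$. If $s\in tR+J=tR+sJ$ then $t\mid s$, as $R$ is local, and \textit{(1)} follows. If $sx\in J=sJ$ then $x\in J+H$, so $s_0^2x\in J$. This is \textit{(2)}.
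\end{proof}

\begin{remark}\label{R:tensor}
Let $J$ be a proper ideal of a local ring $R$. Put $J^\otimes=J\otimes_RJ$ and let $\mu:J^\otimes\to J$ be multiplication. For $x\in J$ and $\xi\in J^\otimes$ we have $x\xi=\mu(\xi)\otimes x$. It follows that $\xi\cdot\eta=\mu(\xi)\eta$ is a commutative and associative product. If a field $K$ acts $R$-linearly on $J^\otimes$, then $K\oplus J^\otimes$ is a local ring with residue field $K$. If $sJ=J$ then $s$ acts bijectively on $J^\otimes$, because $(J\cap\Ann(s))\otimes J=0$.
\end{remark}

\begin{remark}\label{R:mod}
Let $(R',\M')$ be local. Call $f:R'\to R''$ a \emph{finite modification} if its kernel and cokernel have finite length over $R'$. In that case $R'$ has finite breadth if and only if $R''$ does; for the non-trivial direction, apply Lemma \ref{L:narrow} to a large power of $\M'R''$. The non-maximal primes $\p'$ of $R'$ correspond to the primes $\p''$ of $R''$ not containing $f(\M')$, with the same localizations. Moreover $(R'/\p')^\sim=(R''/\p'')^\sim$.
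\end{remark}

\begin{definition}
A valuation ring containing a field is \emph{mild} if it is henselian, its value group is dp-finite and, in characteristic $p$, its fraction field has no finite extension of degree divisible by $p$. A local ring $R$ of finite breadth containing a field is \emph{admissible} if $(R'/\p)^\sim$ is a mild valuation ring for every $R'\equiv R$ and every prime $\p$ of $R'$.
\end{definition}

Mildness is preserved by elementary equivalence and, by Fact \ref{F:dp}(4), by localizations and quotients by primes. If $\OO$ is mild then $z(\OO)$ is finite. In characteristic $p$, a mild valuation ring is perfect, algebraically maximal and Kaplansky, and $z(\OO)=0$.

\begin{remark}\label{R:sat}
In a ring of finite breadth, each minimal prime has the form $\{x: ux\text{ is nilpotent}\}$ for some $u$. So it is the union of an increasing sequence of definable ideals. Elementarily equivalent $\aleph_0$-saturated structures satisfy the same $L_{\infty\omega}$-sentences. Hence, once the parameters $u$ are named, the minimal primes of any two $\aleph_0$-saturated models correspond, with $L_{\infty\omega}$-equivalent quotients.
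\end{remark}

\begin{lemma}\label{L:adm}
Let $R$ be a local ring of finite breadth containing a field.
\begin{enumerate}
\item If $R$ is $\aleph_0$-saturated and $(R/\p)^\sim$ is a mild valuation ring for every minimal prime $\p$, then $R$ is admissible.
\item If $R$ is admissible then the primes containing a given prime form a chain and every $R_\q$ is henselian. If also $R$ has characteristic $0$ or is $\aleph_1$-saturated, then it has a coefficient field.
\end{enumerate}
\end{lemma}
\begin{proof}
\textit{(1)} Let $\q$ be a prime of $R'\equiv R$. We may assume that $(R',\q)$ is $\aleph_0$-saturated. Let $\p\subseteq\q$ be minimal. By Remark \ref{R:sat}, $(R'/\p)^\sim$ is mild, and so is its quotient $\OO$ by the prime over $\q$. The extension $R'/\q\subseteq\OO$ is integral and narrow. Hence $\Frac(\OO)$ is finite over $K=\Frac(R'/\q)$, and $(R'/\q)^\sim=\OO\cap K$ is a valuation ring with $\OO$ as its only extension. So it is henselian, and its value group is dp-finite by Fact \ref{F:dp}(4). In characteristic $p$, the field $K$ is perfect, and the Sylow $p$-subgroups of its absolute Galois group are finite. They are trivial by the Artin-Schreier theorem.

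\textit{(2)} The first claim follows from lying over. Every domain finite over $R_\q$ is local, since its integral closure is integral over a henselian valuation ring. A finite $R_\q$-algebra thus has finitely many minimal primes, each in only one maximal ideal, and so it is a product of local rings. Hence $R_\q$ is henselian. This gives a coefficient field in characteristic $0$. In characteristic $p$ the residue field is perfect. By saturation, we can lift a transcendence basis together with compatible $p$-power roots, and we conclude by Hensel's lemma.
\end{proof}

\section{Valuation Rings}
Call a chain ring containing a field \emph{deep} if for every $x$ there is $y$ with $y^2\mid x$ and $x\mid y^3$ and if, in characteristic $p$, the Frobenius is onto. For a valuation ring $V$ the first condition says that $z(V)=0$; such value groups are called $\Z$-less in \cite{JohIV}.

We write $\LL$ for the cotangent complex. Recall that if $I^2=0$, the obstruction to lifting a map of $V_0$-algebras $V\to B/I$ to $B$ lies in $\Ext^1_V(\LL_{V/V_0},I)$ \cite[III.2]{Ill}. Recall also that $\LL_{V/\F_p}=0$ for perfect $V$.

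\begin{fact}[{\cite[Section 6.5]{GR}, \cite[Fact A.8, Proposition A.17]{JohIV}}]\label{F:flat}
Let $V\supseteq\Q$ be a valuation ring. If $V_0=\Q$, or if $V$ is deep and $V_0\preceq V$, then $\LL_{V/V_0}$ is a flat $V$-module placed in degree $0$.
\end{fact}

\begin{lemma}\label{L:lift}
Let $V$ be a deep valuation ring.
\begin{enumerate}
\item Let $I$ be a nilpotent ideal of a ring $B$ containing a field. After passing to an elementary extension, a given homomorphism $V\to B/I$ lifts to $B$.
\item Assume that $V\supseteq\Q$ and let $y_1,\dots,y_n\in\Frac(V)$ be algebraically independent. After passing to an elementary extension, there are $t\neq0$ and derivations $\delta_j$ of $\Frac(V)$ preserving $V$, with $\delta_j(y_j)=t$ and $\delta_j(y_i)=0$ for $i\neq j$.
\end{enumerate}
\end{lemma}
\begin{proof}
\textit{(1)} We may assume that $I^2=0$ and that the characteristic is $0$. Take an elementary chain of length $\omega$, with sorts $V_i,B_i,I_i$, in which the $(i+1)$-th model is $|V_i|^+$-saturated. Put $V_{-1}=\Q$. The $V_i$-module $I_{i+1}$ is pure-injective, so $\Ext^1_{V_i}(\LL_{V_i/V_{i-1}},I_{i+1})=0$ by Fact \ref{F:flat}. We can therefore choose lifts $g_i:V_i\to B_{i+1}$, each extending the previous one. Take their union.

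\textit{(2)} Apply the same construction to $B=V[\eta_1,\dots,\eta_n]/(\eta)^2$ and $I=(\eta)$, starting from $g_0(x)=x+\sum_jt\partial_j(x)\eta_j$. Here the $\partial_j$ are derivations of $\Frac(V_0)$ dual to the $y_i$, and $t\neq 0$ satisfies $t\Frac(V_0)\subseteq V_1$.
\end{proof}

A chain ring need not be a quotient of a valuation ring \cite{FS}. We only need the following weaker statement.

\begin{lemma}\label{L:chain}
After a change of model, a deep chain ring $C$ is a quotient of a deep valuation ring.
\end{lemma}
\begin{proof}
In characteristic $p$, take $C$ to be $\aleph_1$-saturated and let $V$ be its inverse limit along the Frobenius. This is a perfect ring mapping onto $C$. Given $(x_n),(y_n)\in V$, we may assume by symmetry that $x_n\mid y_n$ for infinitely many $n$, hence for all $n$. By saturation $(x_n)$ divides $(y_n)$. So $V$ is a reduced chain ring, that is, a valuation ring.

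In characteristic $0$, take $C$ countable. Consider local maps $G\to C$, where $G$ is a regular local ring essentially of finite type over $\Q$. By adjoining a variable and localizing, we can put any given element of $C$ in the image. Now let $x_1,\dots,x_r$ be part of a regular system of parameters of $G$, ordered so that $x_1$ divides the others in $C$. The map extends to
\[G[x_2/x_1,\dots,x_r/x_1]=G[Y_2,\dots,Y_r]/(x_1Y_j-x_j)_j,\]
and so to a local ring of the blow-up. By Hironaka \cite{Hir}, any ideal $(f,g)$ of $G$ becomes locally principal after finitely many blow-ups in regular centres. So we can enlarge $G$ to get $f\mid g$ or $g\mid f$. The union of a suitable countable chain of such rings is a valuation ring $V$ with $V/I=C$.

Factor out the largest prime contained in $I$. Then every non-zero archimedean class of the value group contains $v(x)$ for some $x\in V\setminus I$. As $C$ is deep, there is $y$ with $v(x)/3\leq v(y)\leq v(x)/2$. Iterating, we see that the corresponding component is not $\Z$.
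\end{proof}

\begin{definition}
Let $\OO\supseteq\Q$ be a non-trivial, deep and mild valuation ring with fraction field $F$. For $m\geq0$ and $N\geq1$ put
\[\OO_\eps=\OO[\eps_1,\dots,\eps_m]/(\eps_1^N,\dots,\eps_m^N),\qquad F_\eps=\OO_\eps\otimes_\OO F.\]
Let $K\subseteq F_\eps$ be a subfield which is dense for the valuation topology, and whose image in $F=F_\eps/(\eps)$ is relatively algebraically closed. We call $K\cap\OO_\eps$ a \emph{twisted valuation ring}. A \emph{basic ring} is a mild valuation ring or a twisted valuation ring.
\end{definition}

Let $W=K\cap\OO_\eps$. By density, $W$ is a local domain with fraction field $K$ and the same residue field as $\OO$, and $W/tW=\OO_\eps/t\OO_\eps$ for $0\neq t\in W$. Hence $\br(W)\leq\br(\OO_\eps)\leq N^m$. With the auxiliary data named, basic rings remain basic under a change of model.

\begin{lemma}\label{L:split}
Let $W$ be a basic ring, and in characteristic $0$ assume that the model is countable. Let $H$ be an ideal of square zero in a ring $E$ containing a field. A homomorphism $W\to E/H$ which makes $H$ a divisible torsion $W$-module lifts to $E$.
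\end{lemma}
\begin{proof}
In characteristic $p$ the ring $W$ is perfect. In characteristic $0$ we show that $\Ext^1_W(\LL_{W/\Q},H)=0$. Put $K=\Frac(W)$. Let $C=\OO_\eps$ if $W$ is twisted, and $C=\OO=W$ otherwise. Since $W/tW=C/tC$ for $t\neq0$, both $H$ and $\Lambda=\Hom_W(K/W,H)$ are $C$-modules. As $H$ is divisible and $K$ is a countable increasing union of cyclic modules, $\RHom_W(K,H)=\Hom_W(K,H)$ and the sequence
\[0\to\Lambda\to\Hom_W(K,H)\to H\to0\]
is exact. It follows that $\RHom_W(K,\Lambda)=0$. The middle term is a $K$-vector space and $\LL_{K/\Q}=\Omega_{K/\Q}$, so $\Ext^1_W(\LL_{W/\Q},H)$ embeds in $\Ext^2_W(\LL_{W/\Q},\Lambda)$.

By base change, $\LL_{C/W}\otimes^{\mathbf L}_CC/tC=0$ for all non-zero $t\in W$. So $\LL_{C/W}=\LL_{C/W}\otimes_WK$, and therefore $\RHom_C(\LL_{C/W},\Lambda)=0$. The transitivity triangle now gives
\[\Ext^2_W(\LL_{W/\Q},\Lambda)=\Ext^2_C(\LL_{C/\Q},\Lambda).\]
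The right side vanishes. Indeed, $\LL_{\OO/\Q}$ is a countably presented flat module, so it has projective dimension at most $1$, and $\LL_{C/\OO}$ is a complex of free modules in degrees $-1$ and $0$.
\end{proof}

\section{Trees of Valuation Rings}\label{S:trees}
\begin{definition}\label{D:tree}
The class of \emph{tree rings} is the smallest class of local rings which contains the basic rings and is closed under the following operations.
\begin{enumerate}
\item Form $T_1\times_kT_2$, where $T_1,T_2$ are tree rings with residue field $k$.
\item Form the preimage $W\times_{k'}T'$ of $W$ in $T'$, where $W$ is basic and $T'$ is a tree ring whose residue field $k'$ is a finite extension of $\Frac(W)$.
\end{enumerate}
\end{definition}

By Lemma \ref{L:narrow}, the inclusion $W\times_{k'}T'\subseteq T'$ is narrow. Thus tree rings are reduced and have finite breadth.

\begin{proposition}\label{P:tree}
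Let $T$ be a tree ring whose residue field $k$ is interpretable in a dp-finite structure $\NN$. Then $(\NN,T)$, with the residue map, is dp-finite.
\end{proposition}
\begin{proof}
The statement is clearly preserved by the two operations, so assume that $T$ is basic.

First let $T=\OO$ be a mild valuation ring with fraction field $F$ and value group $\Gamma$. Pass to a monster model with an angular component map. The structure $(\NN,F,\Gamma,v,\ac)$ eliminates quantifiers over $F$ \cite{Pas,Bel}; see \cite[Appendix A]{Rid} for the enrichment by $\NN$. In particular $\NN$ and $\Gamma$ keep their dp-ranks, and a maximal immediate extension of a model is an elementary extension. Let $d$ be the dp-rank of $\Gamma\times k$.

Suppose that $F$ carries an ict-pattern $\varphi_j(x,b_{j,i})$ of depth $d+2$. We may assume that the rows are mutually indiscernible, and that each $b_{j,i}$ enumerates a model whose valued field $F_{j,i}$ is maximal. Take $x$ satisfying $\varphi_j(x,b_{j,0})\wedge\neg\varphi_j(x,b_{j,1})$ for all $j$. By maximality, we may choose $a\in\bigcup_j(F_{j,0}\cup F_{j,1})$ with $v(x-a)$ as large as possible. Omit a row containing $a$. The others are mutually indiscernible over $a$, so one of them, say the $j$-th, is indiscernible over $a,v(x-a),\ac(x-a)$. An automorphism fixing these and sending $b_{j,0}$ to $b_{j,1}$ sends $x$ to some $x'\neq x$ such that $\varphi_j(x',b_{j,1})$ holds and $v(x'-x)>v(x-a)$.

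Choose $a'\in F_{j,1}$ maximizing the value of $y=x-a'$, so that $v(x'-x)>v(y)$. Either no positive multiple of $v(y)$ lies in $vF_{j,1}$, or some $y/c$ with $c\in F_{j,1}$ has transcendental residue. In both cases $v(\sum c_iy^i)=\min v(c_iy^i)$ for $c_i\in F_{j,1}$. Hence $f(x)$ and $f(x')$ have the same value and angular component for all $f\in F_{j,1}[X]$. By quantifier elimination $\varphi_j(x,b_{j,1})$ holds, a contradiction.

Now let $T=K\cap\OO_\eps$ be twisted. The structure $\mathcal A$ consisting of $\NN$, the ring $F_\eps$, its subring $\OO_\eps$ and the residue map is interpretable in $(\NN,\OO)$, so it is dp-finite. Note that we do not name the subfield $F\subseteq F_\eps$ in $\mathcal A$. Work in a sufficiently saturated model.

\smallskip\noindent\emph{Claim.} Let $E\subseteq F_\eps$ be a finitely generated subfield, and let $y\in F_\eps$ be transcendental over $E$ modulo $(\eps)$. Every $\mathcal A$-formula over $E\cup\NN$ satisfied by $y$ holds in a neighbourhood of $y$.

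\smallskip
To prove this, let $y_1,\dots,y_{n-1}$ be a transcendence basis of $E$ and put $y_n=y$. We may pass to an elementary extension. So take derivations $\delta_j$ as in Lemma \ref{L:lift}(2) for the images of the $y_i$ in $F$, and let them act on $F_\eps$ coefficientwise. For $r\in\OO$ and a monomial $\eps^\alpha\neq1$, the map $\exp(r\eps^\alpha\delta_j)$ is an automorphism of $\mathcal A$ over $\NN$. It is a homeomorphism, since the sets $s\OO_\eps$ with $s\in F_\eps^\times$ form a basis at $0$. It adds $tr$ to the $\eps^\alpha$-coordinate of $y_j$, and changes no other coordinate of degree at most $|\alpha|$ of any $y_i$. Going through the monomials by increasing degree, we may therefore assume that all the coordinates of all the $y_i$ are algebraically independent. By uniqueness in Hensel's lemma, the coordinates of elements of $E$ are algebraic over those of $y_1,\dots,y_{n-1}$. So no non-zero polynomial over the field they generate vanishes at the coordinates of $y$. The claim follows from quantifier elimination.

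We deduce that the pairs $(a,b)$ of finite tuples from $K\cup\NN$ with the same type in $\mathcal A$ form a back-and-forth system for $(\NN,K,T)$. Elements of $\NN$ are added by saturation. Given $c\in K$, choose $y\in F_\eps$ such that $ac$ and $by$ have the same type in $\mathcal A$, and let $E\subseteq K$ be generated by the field entries of $b$. If $c$ is algebraic over the field entries of $a$, then $y$ is a root of a separable polynomial over $E$. Its image in $F$ lies in the image of $K$, so $y\in K$ by uniqueness in Hensel's lemma. Otherwise the claim, saturation and density allow us to choose $y$ in $K$.

By compactness, every formula of $(\NN,K,T)$ is equivalent to the restriction of a formula of $\mathcal A$. So an ict-pattern in the former structure gives one of the same depth in the latter.
\end{proof}

\begin{proposition}\label{P:module}
Let $T$ be a dp-finite ring whose total ring of fractions $Q$ is Artinian and narrow over $T$, for instance a tree ring with dp-finite residue field. Let $M$ be a $T$-module of finite breadth and $\beta:M\times M\to M$ a bilinear map. Then $(T,M,\beta)$ is dp-finite.
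\end{proposition}
\begin{proof}
We may assume that the model is countable. Write $M$ as the union of a sequence $M_0\subseteq M_1\subseteq\cdots$ with surjections $T^n\to M_i$, and lift the inclusions to maps $T^n\to T^n$. The direct limit $\Lambda$ is flat, and $M=\Lambda/\Lambda'$ for some $\Lambda'$. The module $\Lambda$ embeds in $\Lambda\otimes Q$. The latter is flat and of finite length over $Q$, so it embeds in some $Q^m$.

The submodules $\Lambda,\Lambda'\subseteq Q^m$ are externally definable in $T$ by Fact \ref{F:breadth}. Let $X\subseteq\Lambda^3$ be the preimage of the graph of $\beta$. Every finite subset of $X$ lies in a subset of $X$ of the form
\[\textstyle\left\{\left(\sum r_ie_i,\ \sum s_je_j,\ \sum r_is_je_{ij}+\sum t_ie'_i\right): r_i,s_j,t_i\in T\right\},\]
with $e_i,e_{ij}\in\Lambda$, $e_i'\in\Lambda'$ and $i,j\leq\br_T(Q^m)$. These sets are uniformly definable, so $X$ is externally definable by compactness. Apply Fact \ref{F:dp}(1).
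\end{proof}

\section{The Prime Spectrum of Admissible Rings}
In this section and the next, $R$ is an admissible ring with maximal ideal $\M$, residue field $k$ and minimal primes $\p_1,\dots,\p_r$. The minimal primes, and the invariants defined from them, are always computed in an $\aleph_1$-saturated model.

For a localization $D$ of some $R/\p_i$, let $b(D)$ be the maximum of $\br(D_\q)$ over the non-maximal primes $\q$, or $0$ if $D$ is a field. Put $z(D)=z(D^\sim)$. Neither number increases under localization. The \emph{complexity} of $R$ is
\[c(R)=\textstyle\sum_i\left(b(R/\p_i)+z(R/\p_i)\right).\]
By Remark \ref{R:sat} it depends only on the theory of $R$, and it is $0$ exactly when $\M$ is nil. If $c(R)>0$, we say that $R$ has
\begin{itemize}
\item \emph{type I} if no non-maximal prime contains all the $\p_i$;
\item \emph{type II} if there is a largest non-maximal prime;
\item \emph{type III} otherwise.
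\end{itemize}
In type III, let $P=P(R)$ be the set of non-maximal primes $\q$ such that for every $i$
\[\p_i\subseteq\q,\qquad\br((R/\p_i)_\q)=b(R/\p_i),\qquad z((R/\p_i)_\q)=z(R/\p_i).\]

\begin{lemma}\label{L:P}
Assume that $R$ has type III.
\begin{enumerate}
\item $P$ is a non-empty chain with union $\M$.
\item There is $N$, independent of the model, such that $x^N\in sR$ whenever some prime containing all the $\p_i$ contains $x$ but not $s$.
\item For $\q\in P$, the valuation ring $(R/\q)^\sim$ is deep and has maximal ideal $\M/\q$. Its residue field $k'$ is a finite extension of $k$ independent of $\q$.
\end{enumerate}
\end{lemma}
\begin{proof}
\textit{(1)} A prime containing all the $\p_i$ is comparable with every prime, by Lemma \ref{L:adm}(2). So the non-maximal primes of this kind form a non-empty chain without a largest element, whose union is $\M$. The primes of $R/\p_i$ and of $(R/\p_i)^\sim$ correspond bijectively. Since $b(R/\p_i)$ and $z(R/\p_i)$ are finite, $P$ is a non-empty final segment of the chain.

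\textit{(2)} By the same comparability, for all $x,s$ either $s\in\sqrt{xR+\sum_i\p_i}$ or $x\in\sqrt{sR}$. Both conditions are countable disjunctions of formulas. By saturation, a finite subdisjunction holds for all $x,s$.

\textit{(3)} Put $D=R/\q$ and $\OO=D^\sim$. The value group of $\OO$ has finite index in the convex subgroup attached to $\q$ in the value group of $(R/\p_1)^\sim$. By the definition of $P$ we get $z(\OO)=0$, so $\OO$ is deep. For $\q\subseteq\q_1\in P$, Lemma \ref{L:mult} applied to $(R/\p_1)_{\q_1}$ shows that $D_{\q_1}$ is a valuation ring. So $\OO\subseteq D_{\q_1}$. By \textit{(1)} and \textit{(2)}, $x^N\OO\subseteq D$ for all $x\in\M$. A non-unit of $\OO$ lies in a non-maximal prime, and so it is divisible by some such $x^N$. Hence the maximal ideal of $\OO$ is $\M/\q$. It follows that $(R/\q_1)^\sim=\OO/(\q_1/\q)$, so $k'$ does not depend on $\q$. Finally $[k':k]\leq\br(D)$.
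\end{proof}

\begin{remark}\label{R:inv}
An element $a\in\M$ lies outside $\bigcap P$ if and only if $\{x:a\notin\sqrt{xR}\}$ belongs to $P$. This is an $L_{\infty\omega}$-condition on $a$. So neither it nor the degree $[k':k]$ depends on the choice of $\aleph_1$-saturated model.
\end{remark}

\begin{definition}
A \emph{frame} of $R$ is a narrow local homomorphism from a tree ring to $R$ which is an isomorphism on residue fields. We say that $R$ is \emph{framed} if it has a frame after a change of model.
\end{definition}

We will build frames from the closed point outwards. The next proposition is the inductive step.

\begin{proposition}\label{P:glue}
Let $J$ be a proper ideal of $R$, and let $W\to R/J$ be an injective frame with $W$ basic. Let $S\subseteq R$ be the preimage of $W\setminus\{0\}$, and assume that $sJ=J$ for all $s\in S$. After a change of model there is an admissible ring $R'$ with the following properties.
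\begin{enumerate}
\item If $R'$ is framed then so is $R$.
\item $c(R')$ is the sum of $b(S^{-1}(R/\p_i))+z(S^{-1}(R/\p_i))$ over those $i$ with $\p_i\cap S=\emptyset$ and $J\not\subseteq\p_i$. In particular $c(R')\leq c(R)$.
\item If $R$ and $R'$ have type III and $c(R')=c(R)$, then some $\q\in P(R)$ satisfies $\q\cap S=\emptyset$ and $J\not\subseteq\q$.
\end{enumerate}
\end{proposition}
\begin{proof}
We first lift $W$ to $R$. Take the model countable in characteristic $0$ and $\aleph_1$-saturated in characteristic $p$. Let $R_1\subseteq R$ be the preimage of $W$. The ring $L=S^{-1}R_1$ is local with residue field $K=\Frac(W)$. Since $S^{-1}(R/J)$ has finite dimension over $K$, the inclusion $L\subseteq S^{-1}R$ is a finite modification. By Remark \ref{R:mod} and Lemma \ref{L:adm}, $L$ is admissible and has a coefficient field.

Let $H\subseteq J$ be the $S$-torsion of $R_1$. As $J$ is $S$-divisible, so is $H$, and $HJ=0$. For the same reason, $R_1/H$ is the full preimage of $W$ in $L$. The coefficient field thus gives a section $W\to R_1/H$, which lifts to $W\to R_1$ by Lemma \ref{L:split}.

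By Remark \ref{R:tensor}, $K$ now acts on $J^\otimes$. Put
\[R'=K\oplus J^\otimes,\qquad R_2=W\oplus J^\otimes=W\times_KR'.\]
The map $R_2\to R$ induced by $\mu$ is narrow, by Lemma \ref{L:narrow} applied to $J^2$. If $T'\to R'$ is a frame, then so is $W\times_KT'\to R_2\to R$. This proves \textit{(1)}.

The map $R'\to S^{-1}R$ is a finite modification. Indeed, its cokernel is a quotient of $S^{-1}(R/J^2)$, while its kernel has finite breadth and is killed by $J$, so both have finite dimension over $K$. The maximal ideal of $R'$ maps onto $S^{-1}J^2$. Pass to an $\aleph_1$-saturated model. Remark \ref{R:mod} and Lemma \ref{L:adm}(1) show that $R'$ is admissible, and give \textit{(2)}.

In \textit{(3)}, every $i$ must occur in the sum, with unchanged values of $b$ and $z$. So any member of $P(R')$ corresponds to a prime $\q$ as required.
\end{proof}

\section{Noether Normalization}
\begin{theorem}\label{T:frame}
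Every admissible ring is framed.
\end{theorem}

We first give two ways of finding the ring $W$ in Proposition \ref{P:glue}.

\begin{proposition}\label{P:scale}
Let $I$ be an ideal of $R$ and $a\in\M\setminus I$. Assume that $R/I$ is a deep chain ring, that $a^2\in I$, that some power of $I$ lies in $aR$, and that for some $N$ every element of $a+I$ divides $a^N$. After a change of model there is a mild valuation ring $W$ and a frame $W\to R/J$, where $J=\bigcap_na^nR$.

If $a$ is not nilpotent then the hypotheses of Proposition \ref{P:glue} hold, and $S$ meets $\sqrt{aR}$.
\end{proposition}
\begin{proof}
By Lemma \ref{L:chain}, we may assume that a deep valuation ring $V$ maps onto $R/I$. Applying Lemma \ref{L:lift} along an elementary chain, we get compatible lifts $V\to R/I^n$ for all $n$. Name them and pass to an $\aleph_1$-saturated model. Then $B=R/J$ is $\varprojlim R/I^n$, so we have a map $V\to B$. Let $c\in V$ map to $a+I$. The image of $c$ in $B$ generates the same radical ideal as $a$, so the map factors through $W=V/\bigcap_nc^nV$.

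The valuation ring $W/\sqrt{cW}=R/\sqrt{aR}$ is mild, since $R$ is admissible. By saturation and deepness, the rank one localization of $W$ at $\sqrt{cW}$ is spherically complete with value group $\R$, as in \cite{AK}. In particular it is henselian and defectless. It follows, using Fact \ref{F:dp}(4), that $W$ is mild.

Each $B/c^nB$ is narrow over $W$, as one sees by filtering by powers of $I$. If $a$ is nilpotent we are done. Otherwise $a$ is not nilpotent in $B$. Every non-zero element of $W$ divides a power of $c$, so $W\to B$ is injective, and Lemma \ref{L:div}(1) gives $sJ=J$ for $s\in S$. A lift of $c$ lies in $S\cap\sqrt{aR}$.

It remains to show that $W\to B$ is narrow. By Lemma \ref{L:div}(2), the $W$-torsion $H$ of $B$ is killed by some $c^e$. So $H$ embeds in $B/c^eB$ and has finite breadth. Let $M=B/H$ and $n=\br_W(M/cM)$.

We claim that $\br_W(M/c^lM)\leq n$ for all $l$. Since $\bigwedge^{n+1}(M/cM)=0$, the module $\bigwedge^{n+1}M$ is $c$-divisible. So every finitely generated $M_0\subseteq M$ lies in a finitely generated $M_1\subseteq M$ such that $\bigwedge^{n+1}M_0$ maps into $c^{l(n+1)}\bigwedge^{n+1}M_1$. Both $M_0$ and $M_1$ are free. If $M_0$ has rank greater than $n$ and $d_1\mid d_2\mid\cdots$ are the elementary divisors of the inclusion, then $c^{l(n+1)}\mid d_1\cdots d_{n+1}$, so $c^l\mid d_{n+1}$. Thus the image of $M_0$ in $M/c^lM$ is $n$-generated, proving the claim.

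Given $x_0,\dots,x_n\in B$, there is therefore an $i$ such that for every $l$ the condition $c^e(x_i-\sum_{j\neq i}r_jx_j)\in c^lB$ has a solution $(r_j)$ in $V$. These conditions are definable, so by saturation they have a common solution. Hence $\br_W(M)\leq n$.
\end{proof}

\begin{proposition}\label{P:dense}
Let $\p$ be a non-maximal prime of $R$, and put $S_0=R\setminus\p$, $D=R/\p$ and $\OO=D^\sim$. Assume that $\OO$ is deep, that $\OO=D+s\OO$ for all $s\in S_0$, and that for some $N$ we have $x^N\in sR$ for all $x\in\p$ and $s\in S_0$. Then $J=J_{S_0}$ is contained in $\p$, and after a change of model there is $W\to R/J$ satisfying the hypotheses of Proposition \ref{P:glue}.
\end{proposition}
\begin{proof}
If $x\in J\setminus\p$ then $x\in x^2R$, which is impossible for a non-zero element of $\M$. So $J\subseteq\p$, and $\p/J$ is a nilpotent ideal of $B=R/J$. Put $K=\Frac(D)$, and note that $\OO$ has residue field $k$. It suffices to find a basic ring $W\subseteq D$, with fraction field $K$ and residue field $k$, which lifts to $B$. Indeed, $W\to D$ is then narrow by Fact \ref{F:breadth}, hence so is $W\to B$, and Lemma \ref{L:div} applies as $S\subseteq S_0$.

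For $s\in S_0$ the map $B/sB\to\OO/s\OO$ is onto, and its kernel is nil by lying over. This holds in every model, so by compactness there is $N_1$ such that all these kernels have zero $N_1$-th power.

Suppose that the characteristic is $p$, and let $q\geq N_1$ be a power of $p$. Given $y=x/s\in\OO$ with $x,s\in D$, choose $d\in D$ with $y-d\in s^q\OO$. Then $x-sd\in D\cap s^q\OO$, so $(x-sd)^q\in s^qD$ and $y^q\in D$. As $\OO$ is perfect, $D=\OO$ and this ring lifts to $B$. Take $W=\OO$.

Suppose now that the characteristic is $0$.

\smallskip\noindent\emph{Step 1: a section over the completion.}
For $s\in S_0$ put $B_s=B/sB\times_{\OO/s\OO}\OO$. The maps $B_s\to\OO$, and $B_{s'}\to B_s$ for $s\mid s'$, are onto with nilpotent kernel; for the latter use $\OO=D+s'\OO$. Apply Lemma \ref{L:lift} along an elementary chain of countable models. We obtain a countable model, a sequence $s_n\in S_0$ with $s_n^2\mid s_{n+1}$ such that each $s\in S_0$ divides some $s_n$, and compatible sections $\OO\to B_{s_n}$. We may assume that $K$ has infinite transcendence degree.

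Let $\hat B=\varprojlim B/s_nB$, and let $\hat\OO\subseteq\hat K$ be the completions of $\OO\subseteq K$. The map $\hat B\to\hat\OO$ has kernel $\mathfrak n$ with $\mathfrak n^{N_1}=0$, and we have constructed a continuous section of it.

Summing series shows that $\hat B/s\hat B=B/sB$ for $s\in S_0$. By Lemma \ref{L:div}(2), the $S_0$-torsion $H$ of $B$ meets some $sB$ trivially, so $H$ is closed in $\hat B$. If $x\in\hat B$ is killed by $s\in S_0$, and $x_n\in B$ represents $x$ modulo $s_n$, then $sx_n\in s_nB$. So $x_n\in H+s_{n-1}B$ for large $n$, and $x\in H$. It follows that $S_0$ acts bijectively on $\hat B/B$. As in Beauville-Laszlo gluing, we get
\begin{equation}\label{E:pull}
B=S_0^{-1}B\times_G\hat B,\qquad\text{where }G=S_0^{-1}\hat B.
\end{equation}

\smallskip\noindent\emph{Step 2: $G$ has finite dimension.}
The ring $G$ is local, with nilpotent maximal ideal $S_0^{-1}\mathfrak n$ and residue field $\hat K$. The section makes it a topological $\hat K$-algebra, with the images of the $s\hat B$ as a basis at $0$. It is Hausdorff because one element of $S_0$ kills $H$. Each $B/s_nB$ has breadth at most $m=N_1\br(R)$ over $\OO$. So any $m+1$ elements of $\hat B$ have linear combinations, with one coefficient equal to $1$, which tend to $0$. A finite dimensional Hausdorff space over the complete valued field $\hat K$ carries the product topology \cite[VI.5.2]{Bou}. Hence these elements are linearly dependent in $G$, and $\dim G\leq m$.

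\smallskip\noindent\emph{Step 3: a dense coefficient field.}
Send $\eps_1,\dots,\eps_m$ to elements of $\mathfrak n$ spanning $S_0^{-1}\mathfrak n$. With the relations $\eps_i^{N_1}=0$, this defines $\hat\OO_\eps\to\hat B$ and an open surjection $\hat K_\eps\to G$. The ring
\[E=S_0^{-1}B\times_G\hat K_\eps\]
is local, with nilpotent maximal ideal and residue field $K$, and it has dense image in $\hat K_\eps$. For a non-empty open $U\subseteq\hat K_\eps$, the residues of the elements of $E$ mapping into $U$ include a translate of some $sD$. So they are not all algebraic over a finitely generated field. As $\hat K_\eps$ is second countable, we can choose a sequence in $E$ with algebraically independent residues and dense image. The field it generates extends to a coefficient field $K\to E$.

This makes $K$ a dense subfield of $\hat K_\eps$. Its image in $\hat K$ is relatively algebraically closed, since $\OO$ is henselian of residue characteristic $0$. So $W=K\cap\hat\OO_\eps$ is a twisted valuation ring. By \eqref{E:pull} it maps to $B$, lifting its inclusion in $K$.
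\end{proof}

\begin{proof}[Proof of Theorem \ref{T:frame}]
We argue by induction on $c(R)$, and for a given complexity we treat types I and II before type III. Take an $\aleph_1$-saturated model with a named coefficient field $k\subseteq R$. If $c(R)=0$ then $\M$ is nilpotent by saturation, and $k\to R$ is a frame.

\smallskip\noindent\emph{Type I.}
By Lemma \ref{L:adm}(2), lying in a common non-maximal prime is an equivalence relation on the $\p_i$, with at least two classes. Let $X$ be one class and $Y$ its complement. Then $\bigcap X+\bigcap Y$ has radical $\M$. By Remark \ref{R:sat} and saturation, there are definable ideals $\ia\subseteq\bigcap X$ and $\ib\subseteq\bigcap Y$ such that $\ia+\ib$ contains a power of $\M$. The ideal $\ia\ib$ is definable and nil, hence nilpotent. Passing to powers, we may assume that $\ia\ib=0$.

Put $R_1=k+\ia$ and $R_2=k+\ib$. The maps $R_1\to R/\ib$ and $R_2\to R/\ia$ are finite modifications, and the minimal primes of their targets are given by $Y$ and $X$ respectively. So $R_1$ and $R_2$ are admissible of smaller complexity. If $T_j\to R_j$ are frames, then so is
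\[T_1\times_kT_2\to R_1\times_kR_2=k\oplus\ia\oplus\ib\to R.\]

\smallskip\noindent\emph{Type II.}
Here $\M=\sqrt{aR}$ for some $a$ which is not nilpotent. Put $J=\bigcap_na^nR$. By saturation, $R/aR$ has finite dimension over $k$ and $R/J$ is $a$-adically complete. Hence $R/J$ is a finite extension of the power series ring $W=k[[a]]$. If $\q\supseteq J$ lies over the zero ideal of $W$, then $(R/\q)^\sim$ has value group $\Z$. So the characteristic is $0$ and $W$ is mild. Moreover, inverting $a$ lowers $z(R/\p_i)$ when $\p_i\subseteq\q$. By Lemma \ref{L:div}, Proposition \ref{P:glue} applies, and $c(R')<c(R)$ as $a\in S$. Thus $R$ is framed.

\smallskip\noindent\emph{Type III: reduction to $k'=k$.}
Let $N$ and $k'$ be as in Lemma \ref{L:P}. Write $k'=k(\theta)$ and let $f$ be the minimal polynomial of $\theta$, which is separable. For $\q\in P$, Hensel's lemma lifts $\theta$ uniquely to a root of $f$ in $(R/\q)^\sim$, and then to a root $\theta_\q\in R_\q$. By uniqueness, the $\theta_\q$ are compatible with localization.

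Let $J$ be the increasing union of the ideals $J_{R\setminus\q}$ for $\q\in P$. It contains a power of $\M$ by Lemma \ref{L:P}. By Lemma \ref{L:div} and Remark \ref{R:tensor}, $J^\otimes$ is the direct limit of the $R_\q$-modules $J_{R\setminus\q}^\otimes$. So $k'$ acts on it through the $\theta_\q$. Both maps
\[R\leftarrow k\oplus J^\otimes\to R^+:=k'\oplus J^\otimes\]
are finite modifications. Hence $R^+$ is admissible of type III, with the same complexity and the same valuation rings $(R/\q)^\sim$, and its residue field is $k'$. A frame $T^+\to R^+$ yields a frame $k\times_{k'}T^+\to R$. We may therefore assume that $k'=k$. Then $R/\q$ is a deep valuation ring for every $\q\in P$.

\smallskip\noindent\emph{Type III: ordinary elements.}
For $a\in\M$, let $I_a$ be the ideal generated by all $y$ with $y^N\in a^{2N}R$. It contains $a^2$, and some power of it lies in $aR$. Call $a$ \emph{ordinary} if $a\notin I_a$, the ring $R/I_a$ is a deep chain ring, and every element of $a+I_a$ divides $a^N$. This is a first order property of $a$. We claim that
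\begin{equation}\label{E:ord}
\text{if }\q\in P\text{ then every }a\in\M\setminus\q\text{ is ordinary.}
\end{equation}
Indeed, $I_a=a^2R+\q$, by Lemma \ref{L:P}(2) and because $R/\q$ is a valuation ring. This gives the first two conditions. An element of $a+I_a$ has the form $au-y$ with $u$ a unit and $y\in\q$. It divides $(au)^N-y^N$, which is a unit multiple of $a^N$.

Put $\p=\bigcap P$. Suppose first that $\p$ contains an ordinary element $a$, and apply Proposition \ref{P:scale} to $a$ and $I_a$. If $a$ is nilpotent, we obtain a frame of $R$. Otherwise we obtain a ring $R'$ from Proposition \ref{P:glue}. By Remark \ref{R:inv}, in the new model $a$ still lies in every member of $P$, so no member of $P$ is disjoint from $S$. By Proposition \ref{P:glue}(3), either $c(R')<c(R)$ or $R'$ does not have type III. So $R'$ is framed, and hence so is $R$.

Suppose finally that $\p$ contains no ordinary element. We check the hypotheses of Proposition \ref{P:dense}, in its notation. The last one is Lemma \ref{L:P}(2). Let $s\in S_0$ and $y=x/t\in\OO$, with $x\in R$ and $t\in S_0$. Choose $\q\in P$ with $st\notin\q$, and let $\mathfrak Q$ be the prime of $\OO$ over $\q$. Modulo $\mathfrak Q$, the element $y$ lies in $\Frac(R/\q)$ and is integral over the valuation ring $R/\q$. So $y\in D+\mathfrak Q\subseteq D+s\OO$. It follows that $\OO/\mathfrak Q=R/\q$ for every $\q\in P$. These quotients are deep and the primes $\mathfrak Q$ have zero intersection, so $\OO$ is deep.

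Name $\p$ and apply Propositions \ref{P:dense} and \ref{P:glue}. In the new model, $\p$ still contains no ordinary element. By \eqref{E:ord}, we have $J\subseteq\p\subseteq\q$ for every $\q\in P$. As before, Proposition \ref{P:glue}(3) shows that $R'$ is framed, and hence so is $R$.
\end{proof}

\section{Dp-Finite Algebras}\label{S:main}
\begin{proof}[Proof of the theorem in the introduction]
\textit{(1)} implies \textit{(2)}. The argument for (a) is that of \cite{dEH,JohN}. Suppose that $x_0,\dots,x_n\in A$ satisfy $x_i\notin H_i:=\sum_{j\neq i}Zx_j$ for all $i$. Let $\lambda$ range over an infinite subset of $Z$ with invertible differences. The formulas $y\in\lambda x_i+H_i$ form an ict-pattern of depth $n+1$, witnessed by the elements $\sum_i\lambda_ix_i$. This proves (a). Since $Z$ is definable, (b) follows from Fact \ref{F:dp}. By Fact \ref{F:breadth}, $(Z/\p)^\sim$ is a finite intersection of valuation rings. It is integral over a henselian local domain, so it is local and henselian, and hence a valuation ring. It is dp-finite, because $\p$ is externally definable. So (c) follows from Fact \ref{F:dp}(3).

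\textit{(2)} implies \textit{(3)}. The decomposition of $Z$ induces one of $A$, so we may assume that $Z$ is local. As we just saw, (a) and (b) make each $(Z/\p)^\sim$ a henselian valuation ring, and it is mild by (c). By Lemma \ref{L:adm}(1), $Z$ is admissible. By Theorem \ref{T:frame}, after a change of model it has a frame $T\to Z$. Then $A$ has finite breadth over $T$, and the residue field of $T$ is dp-finite.

\textit{(3)} implies \textit{(1)} by Propositions \ref{P:tree} and \ref{P:module}.
\end{proof}

The same proof gives the following, which applies for instance to Lie algebras.

\begin{corollary}
Let $R$ be a dp-finite ring containing an infinite field, $M$ an $R$-module and $\beta:M\times M\to M$ a bilinear map. Then $(R,M,\beta)$ is dp-finite if and only if $M$ has finite breadth.
\end{corollary}

\begin{corollary}
A ring $R$ of characteristic $p^n$ with infinite residue fields is dp-finite if and only if $R/pR$ is.
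\end{corollary}
\begin{proof}
Assume that $R/pR$ is dp-finite. By Fact \ref{F:dp}(2) we may assume that $R$ is local. It has an infinite subset with invertible differences, so the proof above gives a frame $T\to R/pR$ after a change of model. A tree ring of characteristic $p$ is perfect, so the frame lifts to a map $\mathbf W_n(T)\to R$ from the truncated Witt vectors. The ring $\mathbf W_n(T)$ is interpretable in $T$. Its total ring of fractions is the Artinian ring $\mathbf W_n(Q)$, where $Q$ is that of $T$. Filtering by powers of $p$ shows that $R$ and $\mathbf W_n(Q)$ are narrow over $\mathbf W_n(T)$. Apply Proposition \ref{P:module}.
\end{proof}

We end with two examples concerning the hypotheses.

\begin{example}
Saturation is needed in condition \textit{(2)}. Let $\Gamma\subseteq\R$ be a dense subgroup containing $1$, and let $R=\mathbb C[[t^\Gamma]]/(t)$. This chain ring has only one prime ideal, so it satisfies \textit{(2)} for every $\Gamma$. In an $\aleph_1$-saturated extension, the quotient by the nilradical is a valuation ring whose value group $\Delta$ consists of the infinitesimal elements of $\Gamma^*\succeq\Gamma$. The quotient $\Gamma^*/\Delta$ is divisible, so $\Delta/\ell\Delta\cong\Gamma^*/\ell\Gamma^*$. If $\Gamma/\ell\Gamma$ is infinite for infinitely many primes $\ell$, then $R$ is not dp-finite.
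\end{example}

\begin{example}
The theorem fails over finite fields. The subring $\F_p+\{x:v(x)\geq1\}$ of $\F_p^{alg}((t^\Q))$ is dp-minimal \cite[Section 4]{dEH}. It has infinite breadth, since $\F_p^{alg}$ is a subquotient of it.
\end{example}

\end{document}
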